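\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\ax}[1]{\textsf{#1}}
\newcommand{\kor}{\mathtt{or}}
\newcommand{\kt}{\mathtt{tt}}
\newcommand{\ih}{\textit{i.h.}}

\title{Abstract normalisation by necessary sets, without gripping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of redexes is \emph{necessary} if no reduction to normal form can avoid all of its members. Bonelli, Kesner, Lombardi and R\'ios proved that repeatedly contracting necessary sets normalises in Melli\`es' abstract rewriting systems, provided that the sets are also \emph{never-gripping}. They conjectured that this proviso can be removed. We prove their conjecture, and do so without the three gripping axioms and the axiom \ax{Pivot}. Moreover, arbitrary steps may be interleaved with the necessary sets, and normal forms may be replaced by other results, such as head normal forms. The same argument shows that outermost-fair reduction normalises. Besides the basic laws of residuals we use three axioms, and we show that none of the three can be omitted. As an application, we extend Sekar and Ramakrishnan's theorem on necessary sets to all fully extended, almost orthogonal higher-order pattern rewrite systems.
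\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

We study which redexes a strategy has to contract in order to be sure of finding a normal form. Take the $\lambda$-calculus with a constant $\kt$ and the parallel-or rules
\[
\kor(\kt,x)\to\kt \qquad\qquad \kor(x,\kt)\to\kt ,
\]
and let $I:=\lambda x.x$ and $\Omega:=(\lambda x.xx)(\lambda x.xx)$. Both $\kor(\Omega,I\,\kt)$ and $\kor(I\,\kt,\Omega)$ reduce to $\kt$, but a strategy that always evaluates the same argument loops on one of them. The theory of \emph{needed} redexes~\cite{HL91} does not help here. In $\kor(I\,\kt,I\,\kt)$ either redex can be avoided by contracting the other, so neither is needed.

\medskip\noindent\textbf{Necessary Sets.}
The two redexes of the last term cannot \emph{both} be avoided. Sekar and Ramakrishnan~\cite{SR93} call such a set \emph{necessary}, and prove that repeated contraction of necessary sets normalises in almost orthogonal first-order systems. Bonelli, Kesner, Lombardi and R\'ios~\cite{BKLR17} carry this idea over to the abstract rewriting systems (ARS) of Melli\`es~\cite{Mel96}, which include higher-order calculi. Their theorem assumes five fundamental axioms, five embedding axioms and three gripping axioms. It also requires each selected set to be \emph{never-gripping}. In the $\lambda$-calculus, a redex grips an enclosing redex when it contains a variable bound by the latter, and a set is never-gripping when none of its residuals ever grips a redex.

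This requirement excludes natural choices. In
\[
(\lambda x.\,\kor(I\,x,\,I\,x))\;\kt
\]
the two inner redexes form a minimal necessary set, and both grip the redex at the root. The requirement also excludes the parallel-outermost strategy of the Pure Pattern Calculus~\cite[Sec.~8]{BKLR17}. The same section conjectures that necessity alone guarantees normalisation, and proposes an extension of~\cite{SR93} to general higher-order formats. We prove the conjecture and obtain such an extension.

\medskip\noindent\textbf{Related Work.}
Three further lines of work are close to ours.
\begin{enumerate}
\item Glauert and Khasidashvili~\cite{GK96} prove abstract normalisation theorems for needed reduction, relative to a set of results. Like the normalisation theory in~\cite{Mel96}, they assume \emph{stability}, which parallel-or violates.
\item \emph{Outermost-fair} reduction normalises in almost orthogonal first-order systems~\cite{OD77}, and in fully extended higher-order systems that are almost orthogonal~\cite{vR97} or weakly orthogonal~\cite{vO99}. Ketema and Simonsen~\cite{KS10} treat outermost-fair and needed-fair reduction in orthogonal infinitary systems. These proofs use the structure of terms. Also, a strategy that selects necessary sets need not be outermost-fair.
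\item Van Oostrom and Toyama~\cite{vOT16} derive normalisation abstractly from random descent. Accattoli, Faggian and Guerrieri~\cite{AFG19} derive it from factorisation and uniform termination. These are hypotheses on the strategy, to be verified in each case.
\end{enumerate}

\medskip\noindent\textbf{Towards a Proof without Gripping.}
As in~\cite{SR93,vO99,BKLR17}, we project a reduction to normal form along a supposedly infinite computation. The measure of~\cite{BKLR17} records the \emph{longest} development of each multistep, and gripping can make that number grow. We use instead the \emph{shortest} outside-in development that makes a given later step available. It turns out to consist of outermost steps only, so no projection can lengthen it. This leads to a statement that mentions no strategy (Thm.~\ref{thm:persistence}):
\begin{quote}
Far enough along any infinite computation from a normalising object, there is a reduction to normal form whose steps remain outermost forever and are never contracted by the computation.
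\end{quote}
Two of the ingredients have precedents. Counting only the steps of a development that contribute to the result is an idea of van Oostrom~\cite{vO99}, who identifies them by tracing positions. Splitting a multistep so that a later outer step can be moved across its remainder is the method of Takahashi~\cite{Tak95}; see also~\cite{AFG19}.

\medskip\noindent\textbf{Contributions.}
\begin{itemize}
\item Repeated contraction of necessary sets normalises, even if arbitrary steps are interleaved, and relative to any \emph{result set}. So does outermost-fair reduction (Thm.~\ref{thm:main}).
\item The eight non-fundamental axioms of~\cite{BKLR17} are reduced to three: \ax{Linearity}, \ax{Context-Freeness}, and a consequence of the enclave axioms that we call \ax{Shielding}. The theorem fails if any of the three is omitted (Thm.~\ref{thm:independence}).
\item Necessary sets normalise in every fully extended, almost orthogonal pattern rewrite system (Cor.~\ref{cor:prs}), and in the Pure Pattern Calculus (Cor.~\ref{cor:ppc}).
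\end{itemize}

\medskip\noindent\textbf{Structure of the Paper.}
Secs.~\ref{sec:ars} and~\ref{sec:axioms} present the framework and its axioms. Sec.~\ref{sec:multi} introduces projections and persistent reductions. Sec.~\ref{sec:norm} contains the normalisation proof, and Sec.~\ref{sec:independence} the counterexamples. Sec.~\ref{sec:applications} gives the applications, and Sec.~\ref{sec:conclusions} concludes.

\section{Abstract Rewriting Systems}
\label{sec:ars}

We use the framework of~\cite{Mel96,BKLR17}, leaving out the gripping relation.

\subsection{Basic components}

An \textbf{ARS} has \textbf{objects} and \textbf{steps}. Each step $a$ has a source object $\src(a)$ and a target object $\tgt(a)$. Steps with a common source are \textbf{coinitial}. We write $\Red(t)$ for the set of steps with source $t$, and call $t$ a \textbf{normal form} if this set is empty. There are two relations on steps.
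\begin{itemize}
\item The \textbf{residual} relation gives, for coinitial $a$ and $b$, a set $b/a\subseteq\Red(\tgt(a))$ of residuals of $b$ after $a$. A step of $\tgt(a)$ that belongs to no $b/a$ is \textbf{created} by $a$.
\item The \textbf{embedding} relation $<$ is a well-founded strict partial order on each $\Red(t)$. We read $a<b$ as ``$a$ embeds $b$''. A step is \textbf{outermost} if no step embeds it.
\end{itemize}

\subsection{Reductions, multisteps and developments}

A \textbf{reduction} is a sequence $\delta=a^1;\ldots;a^m$ of consecutive steps, of length $|\delta|=m\geq 0$. It is \textbf{outermost} if all its steps are. A \textbf{multistep} with source $t$ is a subset of $\Red(t)$. Empty reductions and empty multisteps carry their source with them, and we identify a step $a$ with the multistep $\{a\}$. Residuals extend to multisteps by $\cB/a:=\bigcup_{b\in\cB}b/a$, and to reductions by $\cB/(a;\delta):=(\cB/a)/\delta$.

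A \textbf{development} of $\cA$ is a sequence $a^1;a^2;\ldots$ of consecutive steps from $\src(\cA)$ such that $a^j\in\cA/(a^1;\ldots;a^{j-1})$ for all $j$. It is \textbf{outside-in} if each $a^j$ is a $<$-minimal element of that set. A finite development $\alpha$ is \textbf{complete} if $\cA/\alpha=\emptyset$. Note that the steps of an outside-in development need not be outermost, since they may be embedded by steps that are not being developed.

\section{Axioms for ARS}
\label{sec:axioms}

\subsection{Fundamental axioms}

The following five axioms are those of~\cite[Sec.~4.1]{BKLR17}.
\begin{center}
\begin{tabular}{@{}lp{9.6cm}@{}}
\ax{Self Reduction} & $a/a=\emptyset$.\\
\ax{Finite Residuals} & $b/a$ is finite.\\
\ax{Ancestor Uniqueness} & If $b_1/a$ and $b_2/a$ intersect, then $b_1=b_2$.\\
\ax{Finite Developments} & Every development is finite.\\
\ax{Semantic Orthogonality} & There are complete developments $\gamma$ of $b/a$ and $\delta$ of $a/b$ such that $a;\gamma$ and $b;\delta$ have the same target and the same residual relation.
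\end{tabular}
\end{center}
Our abstract proof imports one result, due to Melli\`es~\cite{Mel96}; see~\cite[Props.~4.1 and~5.1]{BKLR17}.

\begin{proposition}
\label{prop:residuals}
Assume the fundamental axioms.
\begin{enumerate}
\item All complete developments of a multistep $\cA$ have the same target and the same residual relation. These define $\tgt(\cA)$ and $\cC/\cA$.
\item For coinitial multisteps $\cA,\cB,\cC$ we have $\tgt(\cB/\cA)=\tgt(\cA/\cB)$ and
\begin{equation}
\label{eq:cube}
(\cC/\cA)/(\cB/\cA)=(\cC/\cB)/(\cA/\cB).
\end{equation}
\end{enumerate}
\end{proposition}

In particular, $a/\cA=\emptyset$ for $a\in\cA$, and every development $\alpha$ of $\cA$ satisfies
\begin{equation}
\label{eq:dev}
\tgt(\cA/\alpha)=\tgt(\cA),\qquad (\cC/\alpha)/(\cA/\alpha)=\cC/\cA .
\end{equation}
By induction on length, \ax{Ancestor Uniqueness} extends to residuals after reductions, and hence after multisteps.

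\subsection{Embedding axioms}

There are five embedding axioms in~\cite{BKLR17}. The first four come from the axiomatic theory of standardisation~\cite{GLM92,Mel96}.
\begin{center}
\begin{tabular}{@{}lp{10.2cm}@{}}
\ax{Linearity} & If $a\not\leq b$, then $b/a$ is a singleton.\\
\ax{Context-Freeness} & If $b'\in b/a$, $c'\in c/a$ and $a\not<c$, then $b<c\Leftrightarrow b'<c'$.\\
\ax{Enclave--Creation} & If $b<a$, $b'\in b/a$ and $a$ creates $c'$, then $b'<c'$.\\
\ax{Enclave--Embedding} & If $b<a<c$, $b'\in b/a$ and $c'\in c/a$, then $b'<c'$.\\
\ax{Pivot} & If $a<c$, $b<c$, $b\not\leq a$ and $c'\in c/a$, then $b'<c'$ for some $b'\in b/a$.
\end{tabular}
\end{center}
We keep the first two, and replace the other three by the following axiom.
\begin{center}
\begin{tabular}{@{}lp{11.6cm}@{}}
\ax{Shielding} & If $a$ is not outermost and $c'\in\Red(\tgt(a))$ is outermost, then $c'\in c/a$ for some $c$ with $a\not\leq c$.
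\end{tabular}
\end{center}

\begin{lemma}[Enclave implies Shielding]
\label{lem:enclave}
\ax{Shielding} follows from \ax{Self Reduction}, \ax{Linearity} and the two enclave axioms.
\end{lemma}
\begin{proof}
Let $b<a$, and let $c'\in\Red(\tgt(a))$ be outermost. By \ax{Linearity}, $b$ has a residual $b'$ after $a$. Since $b'\not<c'$, \ax{Enclave--Creation} shows that $c'\in c/a$ for some $c$. \ax{Self Reduction} excludes $a=c$, and \ax{Enclave--Embedding} excludes $a<c$.
\end{proof}

We call an ARS \textbf{shielded} if it satisfies the fundamental axioms, \ax{Linearity}, \ax{Context-Freeness} and \ax{Shielding}. Thus every ARS covered by the theorem of~\cite{BKLR17} is shielded. \emph{Throughout Secs.~\ref{sec:multi} and~\ref{sec:norm} we work in a shielded ARS.}

\section{Multireductions over an ARS}
\label{sec:multi}

\subsection{Runs and projections}

A \textbf{multireduction} is a sequence of consecutive multisteps, any of which may be empty. A \textbf{run} is an infinite multireduction $\Sigma=\cB_0;\cB_1;\ldots$\,. Its \textbf{tails} are the runs $\Sigma[n..]:=\cB_n;\cB_{n+1};\ldots$\,.

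Let $\cA$ be coinitial with $\Sigma$. The \textbf{trace} of $\cA$ along $\Sigma$ is the sequence given by $\cA_0:=\cA$ and $\cA_{i+1}:=\cA_i/\cB_i$. The \textbf{projection} of $\Sigma$ over $\cA$ is
\[
\Sigma/\cA:=(\cB_0/\cA_0);(\cB_1/\cA_1);\ldots
\]
It is a run by Prop.~\ref{prop:residuals}(2), and $(\Sigma/\cA)[n..]=\Sigma[n..]/\cA_n$. We project over a reduction one step at a time: $\Sigma/(a;\delta):=(\Sigma/a)/\delta$.

\begin{lemma}[Projection of runs]
\label{lem:runs}
Let $\cA$ and $\cC$ be coinitial with a run $\Sigma$.
\begin{enumerate}
\item $(\Sigma/\cA)/(\cC/\cA)=(\Sigma/\cC)/(\cA/\cC)$.
\item $(\Sigma/\alpha)/(\cA/\alpha)=\Sigma/\cA$ for every development $\alpha$ of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\cA_i)$ and $(\cC_i)$ be the traces along $\Sigma$. By~\eqref{eq:cube}, $(\cC_i/\cA_i)/(\cB_i/\cA_i)=\cC_{i+1}/\cA_{i+1}$. So the trace of $\cC/\cA$ along $\Sigma/\cA$ is $(\cC_i/\cA_i)$, and the $i$-th multistep on the left of item~1 is $(\cB_i/\cA_i)/(\cC_i/\cA_i)$. By~\eqref{eq:cube} this expression is symmetric in $\cA$ and $\cC$, which proves item~1.

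For $a\in\cA$ the set $a/\cA$ is empty, so item~1 gives $(\Sigma/a)/(\cA/a)=\Sigma/\cA$. Item~2 follows by induction on $|\alpha|$.
\end{proof}

We also project a reduction $\alpha=a^1;\ldots;a^m$ over a coinitial multistep $\cB$. Writing $\cB^j:=\cB/(a^1;\ldots;a^j)$, we let $\alpha/\cB$ be the multireduction $(a^1/\cB^0);\ldots;(a^m/\cB^{m-1})$. Applying~\eqref{eq:cube} $m$ times gives
\begin{equation}
\label{eq:prism}
(\cC/\cB)/(\alpha/\cB)=(\cC/\alpha)/(\cB/\alpha).
\end{equation}

\subsection{Key concepts}

\noindent\textbf{Free steps.}
A step $a$ is \textbf{free from} a coinitial multistep $\cB$ if there is no $b\in\cB$ with $b\leq a$. An outermost step is free from every multistep that does not contain it. The next lemma refines~\cite[Lem.~5.3]{BKLR17}.

\begin{lemma}[Residual of a free step]
\label{lem:free}
Let $a$ be free from $\cB$. Then $a/\cB$ is a singleton $\{a'\}$, and for every coinitial multistep $\cC$:
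\begin{enumerate}
\item $a\in\cC$ iff $a'\in\cC/\cB$;
\item some element of $\cC$ embeds $a$ iff some element of $\cC/\cB$ embeds $a'$.
\end{enumerate}
Consequently, $a$ is free from $\cC$ iff $a'$ is free from $\cC/\cB$, and $a$ is a minimal element of $\cC$ iff $a'$ is a minimal element of $\cC/\cB$. Moreover, if $a'$ is outermost then so is $a$.
\end{lemma}
\begin{proof}
Suppose first that $\cB=\{b\}$. \ax{Linearity} gives $a'$, and \ax{Ancestor Uniqueness} gives item~1. If $c<a$, then $b\not\leq c$ by transitivity. So $c$ has a residual $c'$ after $b$, and $c'<a'$ by \ax{Context-Freeness}. Conversely, if $c'\in c/b$ and $c'<a'$, then $c<a$ by the same axiom. This proves item~2.

For general $\cB$, use induction on the length of a complete development of $\cB$. The empty case is trivial. If the development is $b;\delta$, the first part, with $\cC=\cB$, shows that the residual of $a$ after $b$ is free from $\cB/b$. The \ih\ applies to $\cB/b$ and $\delta$, and we compose the two equivalences.

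The consequences follow from items~1 and~2. For the last one, take $\cC=\Red(\src(a))$.
\end{proof}

The converse of the last assertion is false in general, because $\cB$ may create a step that embeds $a'$.

\medskip\noindent\textbf{Results and necessary multisteps.}
A \textbf{result set} is a set $\cF$ of objects such that, for every step $a$:
\begin{enumerate}
\item[(R1)] if $\src(a)\in\cF$, then $\tgt(a)\in\cF$;
\item[(R2)] if $\src(a)\notin\cF$ and $\tgt(a)\in\cF$, then $a$ is outermost.
\end{enumerate}
The normal forms constitute a result set. Indeed, (R1) is vacuous, and if $b<a$ then $b$ has a residual after $a$, so that $\tgt(a)$ is not a normal form. The head normal forms of the $\lambda$-calculus are another example.

A multireduction $\cA_1;\ldots;\cA_m$ \textbf{uses} a coinitial multistep $\cC$ if some $\cA_j$ intersects $\cC/(\cA_1;\ldots;\cA_{j-1})$. Reductions are treated as multireductions of singletons. The multistep $\cC$ is \textbf{$\cF$-necessary} if it is used by every finite multireduction from $\src(\cC)$ to an object of $\cF$. When $\cF$ is the set of normal forms we just say \textbf{necessary}; this is the notion of~\cite{BKLR17}. From now on we fix a result set $\cF$.

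\medskip\noindent\textbf{Persistent reductions.}
Let $\delta=a^1;\ldots;a^m$ be coinitial with a run $\Sigma=\cB_0;\cB_1;\ldots$\,. We say that $\delta$ is \textbf{persistent along} $\Sigma$ if there are \emph{outermost} steps $a_i^j$ and multisteps $\cB_i^j$ such that $a_0^j=a^j$, $\cB_i^0=\cB_i$, and
\[
a_i^j/\cB_i^{j-1}=\{a_{i+1}^j\},\qquad \cB_i^{j-1}/a_i^j=\cB_i^j
\qquad (i\geq 0,\ 1\leq j\leq m).
\]
These data form a grid with $m$ steps in each row and infinitely many rows:
\[
\xymatrix@C=42pt@R=24pt{
\cdot \ar[r]^{a_i^1}\ar[d]_{\cB_i} & \cdot \ar[d]^{\cB_i^1}\ar@{.}[r] & \cdot \ar[r]^{a_i^m}\ar[d]_{\cB_i^{m-1}} & \cdot\ar[d]^{\cB_i^m}\\
\cdot \ar[r]_{a_{i+1}^1} & \cdot \ar@{.}[r] & \cdot \ar[r]_{a_{i+1}^m} & \cdot
}
\]
The \textbf{rows} $\delta_i:=a_i^1;\ldots;a_i^m$ satisfy $\delta_{i+1}=\delta_i/\cB_i$. The column $\cB_0^j;\cB_1^j;\ldots$ is the run $\Sigma/(a^1;\ldots;a^j)$. Note that $a_i^j\notin\cB_i^{j-1}$, because $a_i^j$ has a residual after this multistep. Cutting the grid along a row or along a column gives two facts.
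\begin{enumerate}
\item[(P1)] If $\delta$ is persistent along $\Sigma$, then $\delta_n$ is persistent along $\Sigma[n..]$, and $\Sigma[n..]/\delta_n=(\Sigma/\delta)[n..]$. If moreover $\tgt(\delta)\in\cF$, then $\tgt(\delta_n)\in\cF$ by (R1).
\item[(P2)] A reduction $\delta;\gamma$ is persistent along $\Sigma$ iff $\delta$ is persistent along $\Sigma$ and $\gamma$ is persistent along $\Sigma/\delta$.
\end{enumerate}

A run is \textbf{settled} if some reduction with target in $\cF$ is persistent along one of its tails. By (P1) and (P2):
\begin{enumerate}
\item[(P3)] If $\delta$ is persistent along $\Sigma$ and $\Sigma/\delta$ is settled, then $\Sigma$ is settled.
\end{enumerate}
Finally, following~\cite{OD77,vR97}, a run is \textbf{outermost-fair} if there is no infinite sequence $a_n,a_{n+1},\ldots$ of outermost steps with $a_{i+1}\in a_i/\cB_i$ for all $i\geq n$.

\section{Necessary normalisation for shielded ARS}
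\label{sec:norm}

We prove that a run is settled whenever its source reduces to an object of $\cF$. The main task is to pass from a persistent reduction along $\Sigma/\cA$ to one along a tail of $\Sigma$. We cannot simply prefix a complete development of $\cA$, because $\Sigma$ may go on duplicating and contracting residuals of $\cA$ forever. We therefore develop only as much of $\cA$ as the first step of the given reduction requires, contract that step, and carry the rest of $\cA$ forward.

\subsection{Shortest developments}

A \textbf{goal} is a set $G$ of multisteps with the following property: if $c$ is a minimal element of $\cA$, $c$ is not outermost, and $\cA/c\in G$, then $\cA\in G$. A \textbf{$G$-development} of $\cA$ is an outside-in development $\alpha$ of $\cA$ with $\cA/\alpha\in G$. We shall use the sets
\begin{align*}
G_\cF&:=\{\cA \mid \src(\cA)\in\cF\},\\
G_d&:=\{\cA\mid d\in e/\cA \text{ for some step $e$ free from $\cA$}\},
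\end{align*}
where $d$ is an outermost step. We call $e$ the \textbf{witness} of $\cA\in G_d$. It is unique by \ax{Ancestor Uniqueness}. By Lem.~\ref{lem:free}, it is outermost and $e/\cA=\{d\}$.

\begin{lemma}[Two goals]
\label{lem:goals}
$G_\cF$ is a goal, and so is $G_d$ for every outermost step $d$.
\end{lemma}
\begin{proof}
For $G_\cF$ this follows from (R2). For $G_d$, suppose that $c\in\cA$ is not outermost and that $\cA/c\in G_d$, with witness $e'$. As $e'$ is outermost, \ax{Shielding} gives a step $e$ free from $c$ with $e'\in e/c$. Since $e'$ is free from $\cA/c$, Lem.~\ref{lem:free} shows that $e$ is free from $\cA$. Finally, $d\in(e/c)/(\cA/c)=e/\cA$ by~\eqref{eq:dev}.
\end{proof}

\begin{lemma}[Shortest developments are outermost]
\label{lem:shortest}
Let $G$ be a goal. If $\alpha$ has least length among the $G$-developments of $\cA$, then $\alpha$ is outermost.
\end{lemma}
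\begin{proof}
By induction on $|\alpha|$, for all $\cA$. The empty case is trivial, so let $\alpha=c;\beta$. Then $\beta$ is a shortest $G$-development of $\cA/c$, and is outermost by the \ih\ Suppose, for a contradiction, that $c$ is not outermost.

If $\beta$ were empty, then $\cA/c\in G$ and hence $\cA\in G$, so the empty reduction would be a shorter $G$-development of $\cA$. Thus $\beta=a';\gamma$, where $a'\in\cA/c$ is outermost. \ax{Shielding} gives a step $a$ with $c\not\leq a$ and $a'\in a/c$. By Lem.~\ref{lem:free}, $a/c=\{a'\}$, $a\in\cA$, and $a$ is outermost.

Since $c$ is minimal in $\cA$ and $a\neq c$, the step $c$ is free from $a$. By Lem.~\ref{lem:free} again, $c/a=\{c'\}$, where $c'$ is a minimal element of $\cA/a$ and is not outermost.

Both $c;a'$ and $a;c'$ are complete developments of $\{a,c\}$. So they have the same target, and $\cA/(c;a')=\cA/(a;c')$. It follows that $a;c';\gamma$ is a $G$-development of $\cA$ of length $|\alpha|$. Hence $c';\gamma$ is a shortest $G$-development of $\cA/a$. By the \ih, $c'$ is outermost, which is a contradiction.
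\end{proof}

The projection of an outermost development need not be outermost. However, it is still outside-in, which will allow us to apply Lem.~\ref{lem:shortest} again.

\begin{lemma}[Projection of an outermost development]
\label{lem:project}
Let $\alpha$ be an outermost development of $\cA$, and let $\cB$ be coinitial with $\cA$. Then every multistep of $\alpha/\cB$ has at most one element. Omitting the empty ones yields an outside-in development of $\cA/\cB$.
\end{lemma}
\begin{proof}
Let $\alpha=a^1;\ldots;a^m$, and let $\cA^j$ and $\cB^j$ be the residuals of $\cA$ and $\cB$ after its first $j$ steps. By~\eqref{eq:prism}, the residual of $\cA/\cB$ after the first $j$ multisteps of $\alpha/\cB$ is $\cA^j/\cB^j$.

If $a^j\in\cB^{j-1}$, then $a^j/\cB^{j-1}$ is empty. Otherwise $a^j$, being outermost, is free from $\cB^{j-1}$ and is a minimal element of $\cA^{j-1}$. By Lem.~\ref{lem:free} it has exactly one residual after $\cB^{j-1}$, which is a minimal element of $\cA^{j-1}/\cB^{j-1}$.
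\end{proof}

\subsection{Normalisation proof}

\begin{lemma}[Stabilisation]
\label{lem:stabilise}
Let $(\cA_i)$ be the trace of $\cA$ along a run $\Sigma=\cB_0;\cB_1;\ldots$\,. Let $G_0,G_1,\ldots$ be goals such that, for all $i$:
\begin{enumerate}
\item[(a)] the empty multistep with source $\tgt(\cA_i)$ belongs to $G_i$;
\item[(b)] if $\cC\in G_i$, and $\cB$ is coinitial with $\cC$ and satisfies $\cB/\cC=\cB_i/\cA_i$, then $\cC/\cB\in G_{i+1}$.
\end{enumerate}
Then for some $n$ there is a reduction persistent along $\Sigma[n..]$, with rows $\alpha_n,\alpha_{n+1},\ldots$, such that each $\alpha_i$ is a $G_i$-development of $\cA_i$.
\end{lemma}
\begin{proof}
By well-foundedness of $<$ and \ax{Finite Developments}, each $\cA_i$ has a complete outside-in development. By~(a), this is a $G_i$-development. Let $\ell_i$ be the least length of a $G_i$-development of $\cA_i$.

Let $\alpha$ be any $G_i$-development of $\cA_i$ of length $\ell_i$. It is outermost by Lem.~\ref{lem:shortest}. By Lem.~\ref{lem:project}, $\alpha/\cB_i$ becomes an outside-in development of $\cA_{i+1}$ once its empty multisteps are omitted. By~\eqref{eq:dev} we have $(\cB_i/\alpha)/(\cA_i/\alpha)=\cB_i/\cA_i$, so~\eqref{eq:prism} and~(b) give
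\[
\cA_{i+1}/(\alpha/\cB_i)=(\cA_i/\alpha)/(\cB_i/\alpha)\in G_{i+1}.
\]
Thus we have a $G_{i+1}$-development of $\cA_{i+1}$. Therefore $\ell_{i+1}\leq\ell_i$, and the inequality is strict if some multistep of $\alpha/\cB_i$ is empty.

Choose $n$ such that $\ell_i=\ell_n$ for all $i\geq n$. Let $\alpha_n$ be a shortest $G_n$-development of $\cA_n$, and put $\alpha_{i+1}:=\alpha_i/\cB_i$. By induction on $i$, no empty multistep arises, and each $\alpha_i$ is a shortest $G_i$-development of $\cA_i$. By Lem.~\ref{lem:shortest} every $\alpha_i$ is outermost, so these are the rows of a persistent reduction.
\end{proof}

\begin{proposition}[Pulling back over a multistep]
\label{prop:pullback}
Let $\cA$ be coinitial with a run $\Sigma$. If some reduction $\delta$ with target in $\cF$ is persistent along $\Sigma/\cA$, then $\Sigma$ is settled.
\end{proposition}
\begin{proof}
By induction on $|\delta|$, for all $\Sigma$ and $\cA$. Write $\Sigma=\cB_0;\cB_1;\ldots$, and let $(\cA_i)$ be the trace of $\cA$.

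\medskip\noindent\textbf{Case $\delta$ empty.}
Then $\tgt(\cA)\in\cF$, so $\tgt(\cA_i)\in\cF$ for all $i$ by (R1). Hence the goals $G_i:=G_\cF$ satisfy condition~(a) of Lem.~\ref{lem:stabilise}. They satisfy~(b) by (R1) as well. The lemma gives a reduction with target in $\cF$ that is persistent along a tail of $\Sigma$.

\medskip\noindent\textbf{Case $\delta=d;\gamma$.}
Let $d_i$ be the first step of the row $\delta_i$. Thus $d_i$ is an outermost step with source $\tgt(\cA_i)$, and
\[
d_i\notin\cB_i/\cA_i,\qquad d_i/(\cB_i/\cA_i)=\{d_{i+1}\}.
\]
We check that the goals $G_i:=G_{d_i}$ satisfy the conditions of Lem.~\ref{lem:stabilise}. Condition~(a) holds, with witness $d_i$.

For~(b), let $\cC\in G_{d_i}$ have witness $e$, and let $\cB/\cC=\cB_i/\cA_i$. We have $e\notin\cB$, since otherwise $d_i\in\cB/\cC$. As $e$ is outermost, it is free from $\cB$. By Lem.~\ref{lem:free}, $e/\cB=\{e'\}$ with $e'$ free from $\cC/\cB$. By~\eqref{eq:cube},
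\[
e'/(\cC/\cB)=(e/\cC)/(\cB/\cC)=d_i/(\cB_i/\cA_i)=\{d_{i+1}\}.
\]
This proves~(b). It also shows that
\begin{equation}
\label{eq:witness}
\text{the witness of $\cC/\cB\in G_{d_{i+1}}$ is the only residual of $e$ after $\cB$.}
\end{equation}

Let $n$ and $\alpha_n,\alpha_{n+1},\ldots$ be given by Lem.~\ref{lem:stabilise}. A run with a settled tail is settled. So by (P1) we may replace $\Sigma$, $\cA$ and $\delta$ by $\Sigma[n..]$, $\cA_n$ and $\delta_n$, which leaves $|\delta|$ unchanged, and assume $n=0$.

Put $\cC_i:=\cA_i/\alpha_i$, and let $e_i$ be the witness of $\cC_i\in G_{d_i}$. By~\eqref{eq:dev} and~\eqref{eq:prism},
\[
(\cB_i/\alpha_i)/\cC_i=\cB_i/\cA_i,\qquad \cC_i/(\cB_i/\alpha_i)=\cC_{i+1}.
\]
Hence~\eqref{eq:witness} gives $e_i/(\cB_i/\alpha_i)=\{e_{i+1}\}$. The multisteps $\cB_i/\alpha_i$ make up the run $\Sigma/\alpha_0$, and every $e_i$ is outermost. So $e_0$ is persistent along $\Sigma/\alpha_0$, and by (P2) the reduction $\alpha_0;e_0$ is persistent along $\Sigma$.

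Now let $\Sigma':=\Sigma/(\alpha_0;e_0)$ and $\cA':=\cC_0/e_0$. The two items of Lem.~\ref{lem:runs} give
\[
\Sigma'/\cA'
=\bigl((\Sigma/\alpha_0)/e_0\bigr)/(\cC_0/e_0)
=\bigl((\Sigma/\alpha_0)/\cC_0\bigr)/(e_0/\cC_0)
=(\Sigma/\cA)/d .
\]
By (P2), $\gamma$ is persistent along this run. Its target is in $\cF$ and $|\gamma|<|\delta|$, so $\Sigma'$ is settled by the \ih\ By (P3), so is $\Sigma$.
\end{proof}

\begin{theorem}[Persistence]
\label{thm:persistence}
Let $\cF$ be a result set in a shielded ARS. Every run whose source reduces to an object of $\cF$ is settled.
\end{theorem}
\begin{proof}
By induction on the length of a reduction from the source of the run $\Sigma$ to $\cF$. If this reduction is empty, it is itself persistent along $\Sigma$. Otherwise let $a$ be its first step, and let $(\cA_i)$ be the trace of $a$. By the \ih, $\Sigma/a$ is settled. So, for some $n$, a reduction with target in $\cF$ is persistent along $(\Sigma/a)[n..]=\Sigma[n..]/\cA_n$. By Prop.~\ref{prop:pullback}, $\Sigma[n..]$ is settled, and hence so is $\Sigma$.
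\end{proof}

We can now prove our main result.

\begin{theorem}[Abstract normalisation]
\label{thm:main}
Let $\cF$ be a result set in a shielded ARS. Let $\Sigma=\cB_0;\cB_1;\ldots$ be a run, put $t_i:=\src(\cB_i)$, and suppose that $t_0$ reduces to an object of $\cF$.
\begin{enumerate}
\item Only finitely many of the $\cB_i$ are $\cF$-necessary.
\item More generally, for all sufficiently large $i$, every $\cF$-necessary multistep with source $t_i$ contains a step that has a residual in every $t_k$ with $k\geq i$.
\item If $\Sigma$ is outermost-fair, then $t_i\in\cF$ for some $i$.
\end{enumerate}
In particular, repeated contraction of necessary multisteps reaches a normal form whenever one exists, even if finitely many arbitrary steps are performed between one necessary multistep and the next.
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:persistence} and (P1), for some $n$ there is a reduction persistent along $\Sigma[n..]$ whose rows $\delta_k=a_k^1;\ldots;a_k^m$, for $k\geq n$, lead from $t_k$ to $\cF$.

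We claim that if $\delta_k$ uses a multistep $\cX$, then $\delta_{k+1}$ uses $\cX/\cB_k$. Suppose that $a_k^j\in\cX/\beta$, where $\beta:=a_k^1;\ldots;a_k^{j-1}$. By~\eqref{eq:prism},
\[
a_{k+1}^j\in(\cX/\beta)/(\cB_k/\beta)=(\cX/\cB_k)/(\beta/\cB_k).
\]
Since $\beta/\cB_k$ consists of the first $j-1$ steps of $\delta_{k+1}$, the claim follows.

Now let $i\geq n$, and let $\cC$ be $\cF$-necessary with source $t_i$. Then $\delta_i$ uses some step $c\in\cC$. By the claim, for every $k\geq i$ the reduction $\delta_k$ uses the set of residuals of $c$ in $t_k$. That set is therefore not empty, which proves item~2. Item~1 follows, because no element of $\cB_i$ has a residual in $t_{i+1}$.

If $m>0$, the steps $a_n^1,a_{n+1}^1,\ldots$ show that $\Sigma$ is not outermost-fair. If $m=0$, then $t_n\in\cF$. This proves item~3.

For the last assertion, take $\cF$ to be the set of normal forms. A computation of the stated kind that never reached a normal form would be a run containing infinitely many necessary multisteps, contrary to item~1.
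\end{proof}

By Lem.~\ref{lem:enclave}, this proves the conjecture of~\cite[Sec.~8]{BKLR17}. A strategy that normalises in spite of interleaved steps is usually called \textbf{hyper-normalising}. By item~3, the \emph{parallel-outermost} strategy, which contracts the set of all outermost steps, is also hyper-normalising in every shielded ARS.

\section{Independence of the axioms}
\label{sec:independence}

Necessity is defined in terms of residuals alone, so one might hope that the fundamental axioms suffice. They do not, and each of our three further axioms is needed even in the presence of all the unrelated axioms of~\cite{BKLR17}.

In the examples we take the gripping relation to be empty. Every multistep is then never-gripping. Two of the three gripping axioms of~\cite[Sec.~4.3]{BKLR17} become vacuous, and the remaining one, \ax{Grip--Instantiation}, becomes
\begin{equation}
\label{eq:grip}
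b'\in b/a \ \wedge\ c'\in c/a\ \wedge\ b'<c'\ \Rightarrow\ b<c .
\end{equation}

\begin{theorem}[Independence]
\label{thm:independence}
For each of \ax{Linearity}, \ax{Enclave--Creation} and \ax{Context-Freeness}, there is an ARS that satisfies the other twelve axioms of~\cite{BKLR17} and in which repeated contraction of necessary multisteps does not normalise. Consequently, none of \ax{Linearity}, \ax{Shielding} and \ax{Context-Freeness} can be omitted from Thm.~\ref{thm:main}.
\end{theorem}
\begin{proof}
The three systems differ only in their embedding relation. The objects are the non-empty finite sets $W$ of words over $\{0,1\}$, an object $\langle J\rangle$ for each $J\subseteq\{1,2\}$, and a normal form $\top$. The steps are as follows, where $W\setminus\{w\}$ is read as $\langle\{1,2\}\rangle$ if it is empty.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{source}&\text{name}&\text{target}\\ \hline
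W & \mathtt{b} & \{w0,\,w1\mid w\in W\}\\
W & \mathtt{c}_w\quad(w\in W) & W\setminus\{w\}\\
\langle J\rangle & \mathtt{b} & \langle J\rangle\\
\langle J\rangle & \mathtt{g}_j\quad(j\in J) & \langle J\setminus\{j\}\rangle\\
\langle\emptyset\rangle & \mathtt{e} & \top
\end{array}
\]
No step has a residual after itself or after $\mathtt{e}$. We put $\mathtt{c}_w/\mathtt{b}:=\{\mathtt{c}_{w0},\mathtt{c}_{w1}\}$. In all other cases a step has one residual, the step of the same name.

\medskip\noindent\textbf{Fundamental axioms.}
The first three are immediate. A development contracts at most one step named $\mathtt{b}$, and each of its other steps decreases the size of the set being developed. So developments are finite.

For \ax{Semantic Orthogonality}, the reductions $\mathtt{c}_w;\mathtt{b}$ and $\mathtt{b};\mathtt{c}_{w0};\mathtt{c}_{w1}$ have the same target, also when $W=\{w\}$. Both send $\mathtt{c}_v$ to $\{\mathtt{c}_{v0},\mathtt{c}_{v1}\}$ for $v\neq w$, and leave no residual of $\mathtt{b}$ or $\mathtt{c}_w$. The reductions $\mathtt{e}$ and $\mathtt{b};\mathtt{e}$ both end in $\top$. Any other two distinct coinitial steps commute, and preserve the names of the remaining steps.

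\medskip\noindent\textbf{Failure of normalisation.}
Each $W$ reduces to $\top$: contract all the $\mathtt{c}_w$, and then $\mathtt{g}_1$, $\mathtt{g}_2$ and $\mathtt{e}$. A multireduction from $W$ that does not use $\mathtt{c}_w$ always retains a residual of $\mathtt{c}_w$, so it cannot reach $\top$. Hence $\{\mathtt{b},\mathtt{c}_w\}$ is necessary. If $W$ has two elements, then so has the target of this multistep. Such multisteps can therefore be contracted forever.

\medskip\noindent\textbf{Three embedding relations.}
In each relation below, every step is embedded by at most one step. So \ax{Enclave--Embedding} and \ax{Pivot} hold vacuously.
\begin{enumerate}
\item Let $<$ be empty. Then \ax{Context-Freeness}, \ax{Enclave--Creation}, \ax{Shielding} and~\eqref{eq:grip} are trivial. Only \ax{Linearity} fails.

\item Let $\mathtt{b}<\mathtt{c}_w$ in every $W$, and $\mathtt{e}<\mathtt{b}$ in $\langle\emptyset\rangle$. These are the only pairs of distinct steps in which one duplicates or erases the other, so \ax{Linearity} holds. The relation depends only on the letters $\mathtt{b},\mathtt{c},\mathtt{g},\mathtt{e}$, which residuals preserve. So \ax{Context-Freeness} and~\eqref{eq:grip} hold. \ax{Enclave--Creation} and \ax{Shielding} fail when the last $\mathtt{c}_w$ is contracted.

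\item Add to the second relation the pairs $\mathtt{b}<\mathtt{g}_1$ and $\mathtt{b}<\mathtt{g}_2$, in the object $\langle\{1,2\}\rangle$ only. \ax{Linearity} still holds. So does~\eqref{eq:grip}, because a step with target $\langle\{1,2\}\rangle$ creates either $\mathtt{b}$ or both $\mathtt{g}_j$. Only two kinds of non-outermost step create anything. The last $\mathtt{c}_w$ creates $\mathtt{g}_1$ and $\mathtt{g}_2$, which are embedded by the residual of $\mathtt{b}$. The step $\mathtt{b}$ of $\langle\emptyset\rangle$ creates a new $\mathtt{b}$, which is embedded by the residual of $\mathtt{e}$. Thus \ax{Enclave--Creation} holds, and \ax{Shielding} follows by Lem.~\ref{lem:enclave}. Only \ax{Context-Freeness} fails: contracting $\mathtt{g}_1$ destroys $\mathtt{b}<\mathtt{g}_2$.\qedhere
\end{enumerate}
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{The Pure Pattern Calculus}

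The Pure Pattern Calculus (\texttt{PPC}) of Jay and Kesner~\cite{JK09} is presented as an ARS in~\cite[Sec.~7.1.2]{BKLR17}, where the fundamental and embedding axioms are verified. So it is shielded. Its \emph{matchable forms} are the abstractions and the data structures. They are closed under reduction, and the same section proves that a step turning a term that is not a matchable form into one is outermost. Hence they form a result set, and Thm.~\ref{thm:main} gives the following.

\begin{corollary}
\label{cor:ppc}
In \texttt{PPC}, every strategy that selects necessary sets is hyper-normalising, and so is the parallel-outermost strategy. The same holds with matchable forms in place of normal forms.
\end{corollary}

For outermost-fair strategies, the translation of \texttt{PPC} into higher-order rewriting~\cite{vOvR14} offers another route to normalisation. The corollary also covers strategies that are neither outermost-fair nor never-gripping.

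\subsection{Higher-order pattern rewrite systems}

A \textbf{pattern rewrite system} (PRS)~\cite{MN98} rewrites simply typed terms in $\eta$-long $\beta$-normal form. Its rules have base type, and their left-hand sides are patterns headed by function symbols. It is \textbf{fully extended} if each free variable of a left-hand side is applied to all the bound variables in whose scope it lies. It is \textbf{almost orthogonal} if it is left-linear and each of its critical pairs is trivial and comes from an overlap at the root. Examples are the $\lambda$-calculus with parallel-or and all almost orthogonal first-order systems.

Residuals are traced in the usual way, by \emph{marking}. To trace a redex along the contraction of another that does not overlap it, replace its head symbol by a fresh symbol of the same type. The occurrences of this symbol in the target are the positions of the residuals, and these are redexes for the same rule. We use the finite developments theorem for PRSs~\cite{vO94,vR96}: in a left-linear PRS, every development of a set of pairwise non-overlapping redexes is finite, and all its complete developments end in the same term.

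\begin{proposition}
\label{prop:prs}
A fully extended, almost orthogonal PRS is a shielded ARS. Its steps are the pairs of a term and a redex position, and embedding is the strict prefix order on positions.
\end{proposition}
\begin{proof}
Let $p<q$ be redex positions of a term, with the rule $l\to r$ applicable at $p$. As there are no overlaps below the root, $q$ lies in the part of the term matched by a free variable of $l$. Since $l$ is linear and fully extended, we obtain:
\begin{enumerate}
\item[($*$)] the rule $l\to r$ remains applicable at $p$ when the subterm at $q$ is replaced by any term of the same type.
\end{enumerate}
If two rules apply at $p$, they give the same target, because critical pairs are trivial. By ($*$) this remains true after marking redexes at other positions. So targets and residuals do not depend on the choice of rule.

\medskip\noindent\textbf{Fundamental axioms.}
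\ax{Self Reduction} holds by definition, and \ax{Finite Residuals} holds because terms are finite. For \ax{Ancestor Uniqueness}, mark the two steps with different symbols. Choosing a rule for each position of a multistep gives a set of pairwise non-overlapping redexes. So the finite developments theorem yields \ax{Finite Developments}, and also the equality of targets in \ax{Semantic Orthogonality} for two steps $a$ and $b$. To compare the residuals of a third step, mark it. By ($*$), $a$ and $b$ remain redexes, and the same theorem shows that the two marked targets coincide. The steps $a$ and $b$ themselves have no residual on either side.

\medskip\noindent\textbf{\ax{Linearity}.}
If $a\not\leq b$, the head symbol of $b$ lies outside the contracted subterm. So $b$ has exactly one residual, at the same position. It is a redex by ($*$) if $b<a$, and because its subterm is unchanged otherwise.

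\medskip\noindent\textbf{\ax{Context-Freeness}.}
Let $b'\in b/a$, $c'\in c/a$ and $a\not<c$. Then $a\not\leq c$, so $c'$ has the position of $c$. If $a\not\leq b$, then $b'$ has the position of $b$ and we are done. Otherwise both $b$ and $b'$ lie at or below the position of $a$, while $c$ and $c'$ do not. So neither $b<c$ nor $b'<c'$ holds.

\medskip\noindent\textbf{\ax{Shielding}.}
Let $b<a$, with $b$ at position $q$. Then $q$ is a redex position of both $\src(a)$ and $\tgt(a)$, and these terms differ only in the subterm at $q$. Let $c'$ be an outermost step of $\tgt(a)$, at position $p$. Then $p$ is equal to $q$, disjoint from $q$, or a strict prefix of $q$. In each case $p$ is a redex position of $\src(a)$; in the last case this follows from ($*$) applied to $\tgt(a)$. The corresponding step $c$ satisfies $a\not\leq c$ and $c'\in c/a$.
\end{proof}

\begin{corollary}
\label{cor:prs}
In every fully extended, almost orthogonal PRS, contraction of necessary sets is hyper-normalising.
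\end{corollary}

No restriction on the order of the system is required. Full extendedness, on the other hand, cannot be dropped. It is known to be needed for outermost-fair reduction~\cite{vR97}, and we adapt the usual example by making the looping rule duplicate its argument. Consider the orthogonal PRS
\[
f(\lambda x.Z)\to a,\qquad g(X)\to g(k(X,X)),\qquad h(X)\to a ,
\]
whose first rule applies only if $x$ does not occur in the body. Take a term $f(\lambda x.\,g(T))$, where $T$ is built from $k$, $a$ and exactly two occurrences of $h(x)$. It has the normal form $a$, which can be reached only after all occurrences of $x$ have disappeared. So both $h$-redexes are needed, and the set formed by one of them and the $g$-redex is necessary. Contracting this set gives a term of the same form, again with two occurrences of $h(x)$.

\section{Conclusions}
\label{sec:conclusions}

Necessity alone guarantees normalisation in the ARS of~\cite{BKLR17}, and in the larger class of shielded ARS. Neither the strategy nor the system has to satisfy any condition on gripping, and stability is not assumed. Hyper-normalisation of necessary sets and normalisation of outermost-fair reduction both follow from the existence of persistent reductions.

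Two questions remain. First, Thm.~\ref{thm:independence} shows that \ax{Shielding} cannot be omitted, but we do not know whether \ax{Enclave--Creation} alone could take its place. Second, redexes that overlap at different positions violate \ax{Linearity}. Our results therefore do not cover all the weakly orthogonal systems for which~\cite{vO99} proves outermost-fair normalisation, and we leave necessary sets in those systems open.

\begin{thebibliography}{BKLR17}

\bibitem[AFG19]{AFG19}
B.~Accattoli, C.~Faggian and G.~Guerrieri.
Factorization and normalization, essentially.
In \emph{APLAS 2019}. arXiv:1908.11289.

\bibitem[BKLR17]{BKLR17}
E.~Bonelli, D.~Kesner, C.~Lombardi and A.~R\'ios.
On abstract normalisation beyond neededness.
\emph{Theoretical Computer Science} 672:36--63, 2017.
Numbering refers to the long version, arXiv:1412.2118.

\bibitem[GK96]{GK96}
J.~Glauert and Z.~Khasidashvili.
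Relative normalization in deterministic residual structures.
In \emph{CAAP 1996}, LNCS 1059, pages 180--195.

\bibitem[GLM92]{GLM92}
G.~Gonthier, J.-J.~L\'evy and P.-A.~Melli\`es.
An abstract standardisation theorem.
In \emph{LICS 1992}.

\bibitem[HL91]{HL91}
G.~Huet and J.-J.~L\'evy.
Computations in orthogonal rewriting systems, I and II.
In \emph{Computational Logic: Essays in Honor of Alan Robinson}. MIT Press, 1991.

\bibitem[JK09]{JK09}
B.~Jay and D.~Kesner.
First-class patterns.
\emph{Journal of Functional Programming} 19(2), 2009.

\bibitem[KS10]{KS10}
J.~Ketema and J.~G.~Simonsen.
Infinitary combinatory reduction systems: normalising reduction strategies.
\emph{Logical Methods in Computer Science} 6(1), 2010.

\bibitem[Mel96]{Mel96}
P.-A.~Melli\`es.
\emph{Description abstraite des syst\`emes de r\'e\'ecriture}.
PhD thesis, Universit\'e Paris VII, 1996.

\bibitem[MN98]{MN98}
R.~Mayr and T.~Nipkow.
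Higher-order rewrite systems and their confluence.
\emph{Theoretical Computer Science} 192(1), 1998.

\bibitem[O'D77]{OD77}
M.~J.~O'Donnell.
\emph{Computing in Systems Described by Equations}.
LNCS 58, 1977.

\bibitem[SR93]{SR93}
R.~C.~Sekar and I.~V.~Ramakrishnan.
Programming in equational logic: beyond strong sequentiality.
\emph{Information and Computation} 104(1), 1993.

\bibitem[Tak95]{Tak95}
M.~Takahashi.
Parallel reductions in $\lambda$-calculus.
\emph{Information and Computation} 118(1), 1995.

\bibitem[vO94]{vO94}
V.~van Oostrom.
\emph{Confluence for Abstract and Higher-Order Rewriting}.
PhD thesis, Vrije Universiteit Amsterdam, 1994.

\bibitem[vO99]{vO99}
V.~van Oostrom.
Normalisation in weakly orthogonal rewriting.
In \emph{RTA 1999}, LNCS 1631.

\bibitem[vOT16]{vOT16}
V.~van Oostrom and Y.~Toyama.
Normalisation by random descent.
In \emph{FSCD 2016}.

\bibitem[vOvR14]{vOvR14}
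V.~van Oostrom and F.~van Raamsdonk.
The dynamic pattern calculus as a higher-order pattern rewriting system.
In \emph{HOR 2014}.

\bibitem[vR96]{vR96}
F.~van Raamsdonk.
\emph{Confluence and Normalisation for Higher-Order Rewriting}.
PhD thesis, Vrije Universiteit Amsterdam, 1996.

\bibitem[vR97]{vR97}
F.~van Raamsdonk.
Outermost-fair rewriting.
In \emph{TLCA 1997}, LNCS 1210.

\end{thebibliography}

\end{document}
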